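# A short proof of the power law for ruin in a Markov-dependent economic environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collamore [*Ann. Appl. Probab.* **19** (2009) 1404–1458] showed that ruin probabilities and tails of perpetuities decay like a power when the discount factors are driven by a general Markov chain satisfying a Gärtner–Ellis condition. We give a short proof under the same hypotheses. The main difficulty, a moment estimate for one regeneration cycle, is settled by applying Hölder's inequality to two resolvent bounds. No eigenfunctions, perturbed kernels or changes of measure are needed, and the result holds for every initial state. We also show that the companion assertion for the forward (GARCH) recursion requires an additional hypothesis, and we supply one.

## 1. Introduction and summary

An insurer that invests its reserve faces random net losses $B_n$ and random discount factors $A_n$. With initial capital $u$, it is ruined exactly when

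$$W:=\sup_{n\ge1}\,(B_1+A_1B_2+\cdots+A_1\cdots A_{n-1}B_n)$$

exceeds $u$. For i.i.d. coefficients, $W\stackrel d=B+AW^+$. Under a Cramér condition, the implicit renewal theory of Goldie (1991) then gives

$$\mathbb P\{W>u\}\sim Cu^{-\mathfrak r}\qquad\text{as }u\to\infty.\tag{1.1}$$

The corresponding result for perpetuities goes back to Kesten (1973). Collamore and Vidyashankar (2013) give another approach to such estimates.

The recurrence equation is lost when $\{A_n\}$ is driven by a Markov chain. Finite chains are treated by de Saporta (2005) and Alsmeyer and Behme (2026). Roitershtein (2007) allows a general state space, but assumes bounded coefficients and a condition of Doeblin type. Collamore (2009) proved (1.1) without these restrictions, and we know of no other proof in that generality.

Collamore cuts the chain at regeneration times and applies Goldie's theorem to the cycles. Most of his work goes into showing that a cycle has a moment of order greater than $\mathfrak r$. For this he perturbs the transition kernel, controls the subinvariant functions of two families of tilted kernels along subsequences, and proves geometric recurrence after a change of measure, with separate recurrent and transient cases.

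We keep his reduction to Goldie's theorem and replace the rest. Before regeneration, each visit to the small set costs a fixed factor, by a Harnack inequality for resolvents. Each step outside the small set also costs a fixed factor, by the Gärtner–Ellis condition. One application of Hölder's inequality combines the two costs and at the same time raises the exponent above $\mathfrak r$.

Several of the ideas have a history. Splitting is due to Athreya and Ney (1978) and Nummelin (1978), and resolvents are the classical source of superharmonic functions [Nummelin (1984)]. Counting visits to a small set is familiar from coupling bounds such as Rosenthal (1995). Champagnat and Villemonais (2020) obtain geometric convergence of unbounded semigroups from minorization, Lyapunov and Harnack conditions. An analogous principle for Markov shifts is that a gap at infinity implies strong positive recurrence; see Buzzi, Crovisier and Sarig (2025). We use none of these criteria. Apart from splitting and the basic theory of irreducible chains, the only result we import is Goldie's theorem for i.i.d. coefficients.

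Section 2 states the results, and Section 3 gives a counterexample concerning the forward recursion. Sections 4 and 5 prove the main theorems. Section 6, which is not needed for them, treats the forward recursion.

## 2. Statement of results

### 2.1. The model

Let $\{X_n\}$ be a Markov chain with kernel $P$ on a countably generated space $(\mathbb S,\mathcal S)$. It is assumed to be irreducible, with maximal irreducibility measure $\varphi$. Let $f:\mathbb S\to\mathbb R$ and $h:\mathbb S\to[0,\infty)$ be measurable, and put $A_n=e^{f(X_n)}$. Let $\{B_n\}$ be i.i.d. and independent of the chain.

*Notation.*

$$S_n=\sum_{i=1}^nf(X_i),\qquad S_n^{(h)}=\sum_{i=1}^nh(X_i),\qquad W_n=\sum_{i=1}^ne^{S_{i-1}}B_i,\qquad W=\sup_{n\ge1}W_n,$$

$$\boldsymbol\Lambda(s,t)=\limsup_{n\to\infty}\frac1n\log\mathbb E_x\big[e^{sS_n+tS_n^{(h)}}\big],\qquad\Lambda(s)=\boldsymbol\Lambda(s,0),\qquad\mathcal L_a=\{h\le a\}.$$

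Under (H₃) below, $\boldsymbol\Lambda$ does not depend on $x$; see Lemma 5.1.

### 2.2. Hypotheses and main theorems

The following are the hypotheses of Collamore (2009), where (H₀) is a standing assumption.

**(H₀)** For $\varphi$-a.a. $x$, the $\mathbb P_x$-law of $S_n$ is spread out for all large $n$.

**(H₁)** $\mathfrak r:=\sup\{s:\Lambda(s)\le0\}\in(0,\infty)$.

**(H₂)** There are $\alpha_0>\mathfrak r$ and $\beta>0$ with $\boldsymbol\Lambda(\alpha_0,\beta)<\infty$ and $\mathbb E|B_1|^{\alpha_0}<\infty$.

**(H₃)** For each $a>0$ there are $\varphi$-positive sets $E_1,\dots,E_l$ and $D_a<\infty$ such that
$$P(x,\cdot)\le D_a\sum_{i=1}^lP(x_i,\cdot)\qquad\text{whenever }x\in\mathcal L_a,\ x_1\in E_1,\dots,x_l\in E_l.$$

**(𝔐)** For each sufficiently large $a$ there are $\delta_a>0$ and a probability measure $\nu_a$ such that $P(x,\cdot)\ge\delta_a\nu_a$ for all $x\in\mathcal L_a$.

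**Theorem 2.1.** *Assume* (H₀)–(H₃) *and* (𝔐). *Then for every $x\in\mathbb S$,*

$$\lim_{u\to\infty}u^{\mathfrak r}\,\mathbb P_x\{W>u\}=C(x)\in[0,\infty).$$

**Theorem 2.2.** *Under the same hypotheses, for every $x\in\mathbb S$ the series $W_\infty=\lim_nW_n$ converges absolutely $\mathbb P_x$-a.s., and*

$$\lim_{u\to\infty}u^{\mathfrak r}\,\mathbb P_x\{W_\infty>u\}=\tilde C(x)\in[0,\infty).$$

**Remark 2.1.** These are Theorem 2.1 and the perpetuity part of Theorem 2.2 in Collamore (2009), where they are stated for $\varphi$-a.a. $x$. We do not need aperiodicity, recurrence, or his condition $\nu_a(\mathcal L_a)>0$. The constants are given by (4.6) and (4.7). As in his theorems, they are not claimed to be positive.

### 2.3. The forward recursion

The last sentence of Collamore's Theorem 2.2 asserts the same tail behavior for the limit in law of

$$W_n^*=A_nW_{n-1}^*+B_n,\qquad W_0^*=y.$$

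Example 3.1 shows that this can fail under the stated hypotheses. It holds if (H₂) is also imposed on the stationary chain.

**Theorem 2.3.** *Assume in addition that the chain is aperiodic and positive recurrent with stationary law $\pi$, and that*

$$\sup_{n\ge1}\frac1n\log\mathbb E_\pi\big[e^{\alpha_0S_n+\beta S_n^{(h)}}\big]<\infty.\tag{2.1}$$

*Then for $\varphi$-a.a. $x$ and all $y$, $W_n^*$ converges in law under $\mathbb P_x$ to a variable $W_\infty^*$, and $u^{\mathfrak r}\,\mathbb P\{W_\infty^*>u\}$ has a finite limit as $u\to\infty$.*

## 3. An example

**Example 3.1.** Let $p_k$, $k\ge1$, be probabilities proportional to $k^{-3}$. Define a chain $\{J_n\}$ on $\mathbb Z$ as follows, where $k\ge1$.

- From $0$ it stays at $0$ with probability $1/2$, and moves to $-k$ with probability $p_k/2$.
- From $-k$ it moves to $k$ or to $0$, each with probability $1/2$.
- From $k$ it moves to $0$.

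Let $X_n=(J_n,\xi_n)$, where the $\xi_n$ are i.i.d. uniform on $[-2,1]$ and independent of $\{J_n\}$. Take $B_n\equiv1$, $y=0$, $h(j,v)=|j|$ and

$$f(j,v)=v+j\quad(j\ge0),\qquad f(j,v)=v+2j\quad(j<0).$$

Every state leads to $\{J=0\}$ with probability at least $1/2$. So the chain is uniformly ergodic and satisfies (𝔐). Condition (H₀) is clear, and (H₃) holds with the sets $\{j\}\times[-2,1]$, $|j|\le a$.

Start from $J_0=0$. Each visit to $k\ge1$ follows a visit to $-k$, so $S_n+\frac12S_n^{(h)}\le\xi_1+\cdots+\xi_n$. Put $\psi(s)=\log\mathbb Ee^{s\xi_1}$. For $s>0$,

$$\psi(s)-\log2\le\Lambda(s)\le\boldsymbol\Lambda(s,s/2)\le\psi(s),$$

where the first inequality comes from the paths with $J_n\equiv0$. Since $\psi'(0)<0$ and $\psi(s)\to\infty$, conditions (H₁) and (H₂) hold.

On the other hand, $W_n^*\ge A_n$ for $n\ge2$, and $\pi\{J=k\}$ is proportional to $p_k$ for $k\ge1$. For any weak limit $W^*_\infty$ and large $u$,

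$$\mathbb P\{W_\infty^*\ge u\}\ge\pi\{J\ge2+\log u\}\ge c\,(\log u)^{-2}.$$

Thus $u^{\mathfrak r}\,\mathbb P\{W_\infty^*>u\}\to\infty$. The point is that a large factor may always be preceded by a very small one. This keeps the products $A_1\cdots A_n$ under control, but not the products $A_k\cdots A_n$ that make up $W_n^*$.

## 4. Proofs of the main theorems

### 4.1. Sketch of the proofs

Let $Z$ be $W^+$ or $W_\infty^+$. Cutting at the first regeneration gives $|Z-\check AZ'|\le Q$, where $(\check A,Q)$ depends on the first cycle and $Z'$ is independent of it. Goldie's theorem gives the tail of $Z'$, and $Q$ is too light to affect the tail of $Z$. The required facts about one cycle are collected in Theorem 4.2 and proved in Section 5.

### 4.2. Formal proofs of Theorems 2.1 and 2.2

Fix a real $\gamma$, and then $a$ so large that (𝔐) holds at level $a$ and

$$\gamma>\max\{0,\boldsymbol\Lambda(\alpha_0,\beta)\},\qquad\beta a\ge\gamma+1,\qquad\varphi(\mathcal L_a)>0.\tag{4.1}$$

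Write $\mathcal C=\mathcal L_a$, $\nu=\nu_a$ and $\delta=\delta_a$, where we may assume $\delta<1$. Adjoin a state $*\notin\mathcal C$ with $P(*,\cdot)=\nu$. It serves only as a starting point: under $\mathbb P_*$, $X_1$ has law $\nu$.

We split the chain in the usual way, independently of $\{B_n\}$. Let

$$R(x,\cdot)=P(x,\cdot)-\delta\mathbf 1_{\mathcal C}(x)\,\nu.$$

Given the past and $X_n$, let $Y_n=1$ with probability $\delta\mathbf 1_{\mathcal C}(X_n)$, and let $Y_n=0$ otherwise. Draw $X_{n+1}$ from $\nu$ if $Y_n=1$, and from $R(X_n,\cdot)$, normalized, if $Y_n=0$. Then $\{X_n\}$ still has kernel $P$. After a time $n$ with $Y_n=1$, the sequence $(X_{n+k},Y_{n+k},B_{n+k})_{k\ge1}$ is independent of the past and has its $\mathbb P_*$-law. Put

$$T=\inf\{n\ge0:Y_n=1\}\le\infty,\qquad\check A=e^{S_T}\mathbf 1_{\{T<\infty\}},\qquad Q=\sum_{0\le n<T}e^{S_n}|B_{n+1}|.$$

We use the following result [Goldie (1991), Lemma 2.2 and Theorem 2.3].

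**Theorem 4.1 (Goldie).** *Let $M\ge0$ satisfy $\mathbb EM^{\mathfrak r}=1$ and $\mathbb EM^{\mathfrak r}\log^+M<\infty$, and let the law of $\log M$ given $M>0$ be nonarithmetic. Then $\mu:=\mathbb EM^{\mathfrak r}\log M\in(0,\infty)$. If $Z$ is independent of $M$ and*

$$\Delta(u):=u^{\mathfrak r-1}\big(\mathbb P\{Z>u\}-\mathbb P\{MZ>u\}\big)$$

*is absolutely integrable on $(0,\infty)$, then $u^{\mathfrak r}\,\mathbb P\{Z>u\}\to\mu^{-1}\int_0^\infty\Delta(v)\,dv$ as $u\to\infty$.*

**Theorem 4.2.** *Assume* (H₀)–(H₃) *and* (𝔐).

(i) *There are $\alpha\in(\mathfrak r,\alpha_0)$ and $\rho<1$ such that, for every $x\in\mathbb S\cup\{*\}$ and some $c(x)<\infty$,*
$$\mathbb E_x\big[e^{\alpha S_n};\,T\ge n\big]\le c(x)\rho^n\qquad\text{for all }n\ge0.\tag{4.2}$$

(ii) $\mathbb E_*\check A^{\mathfrak r}=1$.

(iii) *Under $\mathbb P_*$, the law of $\log\check A$ given $\check A>0$ is nonarithmetic.*

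Recall that $\|\cdot\|_s^{\min(s,1)}$ is subadditive for each $s>0$. Since $\check A\le\sum_ne^{S_n}\mathbf 1_{\{T\ge n\}}$ and $\{B_n\}$ is independent of the split chain, part (i) and (H₂) give

$$\mathbb E_x\check A^\alpha<\infty\quad\text{and}\quad\mathbb E_xQ^\alpha<\infty\qquad\text{for all }x\in\mathbb S\cup\{*\}.\tag{4.3}$$

**Proof of Theorems 2.1 and 2.2.** A prime will denote a functional of the sequence after time $T$, or of an independent $\mathbb P_*$-copy if $T=\infty$. Primed variables have their $\mathbb P_*$-laws and are independent of $(\check A,Q)$.

Let $H=\sum_{n\ge0}e^{S_n}|B_{n+1}|$. Grouping the terms by cycles gives, under $\mathbb P_*$,

$$H=\sum_{k\ge1}\check A_1\cdots\check A_{k-1}Q_k,$$

with i.i.d. copies $(\check A_k,Q_k)$ of $(\check A,Q)$. By Theorem 4.2(ii), (iii) and the strict form of Jensen's inequality, $\mathbb E_*\check A^s<1$ for $0<s<\mathfrak r$. Subadditivity therefore yields

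$$\mathbb E_*H^s<\infty\qquad(0<s<\mathfrak r).\tag{4.4}$$

Hence $H=Q+\check AH'$ is finite $\mathbb P_x$-a.s. for every $x$. In particular, $W_\infty$ converges absolutely.

Let $Z$ be either $W^+=\sup_{n\ge0}W_n$ or $W_\infty^+$, so that $0\le Z\le H$. We have $|W_n|\le Q$ for $n\le T$, and $W_{T+n}=W_T+\check AW_n'$ on $\{T<\infty\}$. In both cases it follows that

$$|Z-\check AZ'|\le Q.\tag{4.5}$$

Under $\mathbb P_*$, we apply Theorem 4.1 to the pair $(\check A,Z')$. Since $Z'$ has the law of $Z$, Fubini's theorem gives

$$\mathfrak r\int_0^\infty|\Delta(u)|\,du\le\mathbb E_*\big|Z^{\mathfrak r}-(\check AZ')^{\mathfrak r}\big|.$$

If $\mathfrak r\le1$, the right side is at most $\mathbb E_*Q^{\mathfrak r}$. If $\mathfrak r>1$, it is at most

$$\mathfrak r\,\mathbb E_*\big[Q(Q+\check AZ')^{\mathfrak r-1}\big]\le\text{const}\cdot\Big(\mathbb E_*Q^{\mathfrak r}+\mathbb E_*\big[Q\check A^{\mathfrak r-1}\big]\,\mathbb E_*Z^{\mathfrak r-1}\Big).$$

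These bounds are finite by (4.3), (4.4) and Hölder's inequality. Thus

$$G(u):=u^{\mathfrak r}\,\mathbb P_*\{Z>u\}\longrightarrow C_*:=\frac{\mathbb E_*\big[Z^{\mathfrak r}-(\check AZ')^{\mathfrak r}\big]}{\mathfrak r\,\mathbb E_*\big[\check A^{\mathfrak r}\log\check A\big]}\in[0,\infty).\tag{4.6}$$

Now fix $x\in\mathbb S$. The function $G$ is bounded on $(0,\infty)$. As in Breiman (1965), dominated convergence gives

$$u^{\mathfrak r}\,\mathbb P_x\{\check AZ'>u\}=\mathbb E_x\big[\check A^{\mathfrak r}G(u/\check A);\,\check A>0\big]\longrightarrow C_*\,\mathbb E_x\check A^{\mathfrak r}.$$

For $0<\eta<1$, (4.3) gives $\mathbb P_x\{Q>\eta u\}=o(u^{-\mathfrak r})$. So by (4.5),

$$\mathbb P_x\{\check AZ'>(1+\eta)u\}-o(u^{-\mathfrak r})\le\mathbb P_x\{Z>u\}\le\mathbb P_x\{\check AZ'>(1-\eta)u\}+o(u^{-\mathfrak r}).$$

Letting $u\to\infty$ and then $\eta\to0$, we obtain

$$\lim_{u\to\infty}u^{\mathfrak r}\,\mathbb P_x\{Z>u\}=C_*\,\mathbb E_x\check A^{\mathfrak r}.\qquad\square\tag{4.7}$$

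## 5. Proof of Theorem 4.2

### 5.1. A Harnack inequality for resolvents

For real $s,t,\lambda$, let $K(x,dy)=e^{sf(y)+th(y)}P(x,dy)$ and

$$V_\lambda(x)=V_\lambda^{s,t}(x)=\sum_{n\ge0}e^{-\lambda n}K^n1(x)=\sum_{n\ge0}e^{-\lambda n}\,\mathbb E_x\big[e^{sS_n+tS_n^{(h)}}\big].$$

Then $V_\lambda=1+e^{-\lambda}KV_\lambda$. In particular, $V_\lambda\ge1$ and $KV_\lambda\le e^\lambda V_\lambda$.

**Lemma 5.1.** *Assume* (H₃), *and fix $s,t$.*

(i) *For each $b>0$, each real $\lambda_0$ and each nonzero measure $\mu$ on $\mathbb S$, there is $c\in(0,\infty)$ such that*
$$\sup_{\mathcal L_b}KV_\lambda\le c\,\mu V_\lambda\qquad\text{for all }\lambda\le\lambda_0.$$

(ii) *$\boldsymbol\Lambda(s,t)$ does not depend on the initial state. If $\lambda>\boldsymbol\Lambda(s,t)$, then $V_\lambda$ is bounded on every $\mathcal L_b$.*

**Proof.** (i) Let $E_1,\dots,E_l$ be the sets in (H₃) at level $b$. By irreducibility, there are $j_i\ge0$ and $q_i\in(0,1]$ with $\mu K^{j_i}(E_i)\ge q_i$. Then

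$$q_i\inf_{E_i}KV_\lambda\le\mu K^{j_i+1}V_\lambda\le e^{\lambda_0(j_i+1)}\mu V_\lambda.$$

By (H₃), $\sup_{\mathcal L_b}KV_\lambda\le D_b\sum_i\inf_{E_i}KV_\lambda$, and (i) follows.

(ii) Suppose that the upper limit defining $\boldsymbol\Lambda(s,t)$ is less than $\lambda$ for one state $x$. Then $\mu=K^N(x,\cdot)$ satisfies $\mu V_\lambda<\infty$ for large $N$. By (i), $V_\lambda$ is bounded on every $\mathcal L_b$, and hence finite everywhere. So the upper limit is at most $\lambda$ for every state. $\square$

The state $*$ is covered as well. For $x\in\mathcal C$ we have $\delta K(*,\cdot)\le K(x,\cdot)$. This inequality, and part (i) with $\mu=K(*,\cdot)$, give respectively the two implications

$$\boldsymbol\Lambda(s,t)<\lambda\ \Longrightarrow\ V_\lambda(*)<\infty\ \Longrightarrow\ \boldsymbol\Lambda(s,t)\le\lambda.\tag{5.1}$$

We also note that

$$\Lambda(\mathfrak r)\le0.\tag{5.2}$$

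Indeed, take $s\le\mathfrak r$ with $\Lambda(s)\le0$, and write $\mathfrak r=(1-w)s+w\alpha_0$. Since $h\ge0$, we have $\Lambda(\alpha_0)<\gamma$. Hölder's inequality then gives $\Lambda(\mathfrak r)\le w\gamma$, and $w$ can be taken arbitrarily small.

### 5.2. The three assertions

**Proof of Theorem 4.2(i).** Let $N_n=\#\{0\le i<n:X_i\in\mathcal C\}$.

*Visits to $\mathcal C$.* Take $(s,t)=(\mathfrak r,0)$ and $\lambda\in(0,1]$. By (5.2), Lemma 5.1 and (5.1), $V_\lambda$ is finite on $\mathbb S\cup\{*\}$. Let $\hat\nu(dy)=e^{\mathfrak rf(y)}\nu(dy)$ and $\hat R(x,dy)=e^{\mathfrak rf(y)}R(x,dy)$. Lemma 5.1(i) with $\mu=\hat\nu$ gives an $\varepsilon>0$, *independent of $\lambda$*, such that $\delta\,\hat\nu V_\lambda\ge\varepsilon KV_\lambda$ on $\mathcal C$. Therefore

$$\hat RV_\lambda=KV_\lambda-\delta\mathbf 1_{\mathcal C}\,\hat\nu V_\lambda\le(1-\varepsilon\mathbf 1_{\mathcal C})KV_\lambda\le e^{\lambda-\varepsilon\mathbf 1_{\mathcal C}}V_\lambda.$$

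This says that $e^{\mathfrak rS_n+\varepsilon N_n-\lambda n}V_\lambda(X_n)\mathbf 1_{\{T\ge n\}}$ is a supermartingale for the filtration $\sigma(X_0,\dots,X_n,Y_0,\dots,Y_{n-1})$. Since $V_\lambda\ge1$,

$$\mathbb E_x\big[e^{\mathfrak rS_n+\varepsilon N_n};\,T\ge n\big]\le e^{\lambda n}V_\lambda(x).\tag{5.3}$$

*Steps outside $\mathcal C$.* The function $U=V_\gamma^{\alpha_0,\beta}$ is finite on $\mathbb S\cup\{*\}$, by (4.1), Lemma 5.1 and (5.1). Since $h>a$ off $\mathcal C$, we have $S_n^{(h)}\ge a(n-1-N_n)$. Hence

$$\mathbb E_x\big[e^{\alpha_0S_n+\beta a(n-1-N_n)}\big]\le e^{\gamma n}U(x).\tag{5.4}$$

*Interpolation.* Define $\theta\in(0,1)$ by $(1-\theta)\varepsilon=\theta\beta a$, and put $\alpha=(1-\theta)\mathfrak r+\theta\alpha_0$. Apply Hölder's inequality to (5.3) and (5.4), with weights $1-\theta$ and $\theta$. The terms in $N_n$ cancel, leaving

$$e^{\theta\beta a(n-1)}\,\mathbb E_x\big[e^{\alpha S_n};\,T\ge n\big]\le\big(e^{\lambda n}V_\lambda(x)\big)^{1-\theta}\big(e^{\gamma n}U(x)\big)^\theta.$$

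As $\theta$ does not depend on $\lambda$, we may take $\lambda=\theta$. Using $\beta a\ge\gamma+1$, we get

$$\mathbb E_x\big[e^{\alpha S_n};\,T\ge n\big]\le e^{\theta\beta a}\,V_\theta(x)^{1-\theta}\,U(x)^\theta\,e^{-\theta^2n}.\qquad\square\tag{5.5}$$

**Proof of Theorem 4.2(ii).** Under $\mathbb P_*$ we have $T\ge1$. Put

$$m(s,\lambda)=\mathbb E_*\big[e^{sS_T-\lambda T};\,T<\infty\big],\qquad g(s,\lambda)=\mathbb E_*\sum_{0\le n<T}e^{sS_n-\lambda n}\ge1.$$

Grouping the terms of the resolvent by cycles gives

$$V_\lambda^{s,0}(*)=g(s,\lambda)\sum_{k\ge0}m(s,\lambda)^k.\tag{5.6}$$

For $s=\mathfrak r$ and $\lambda>0$, the left side is finite by (5.1) and (5.2). So $m(\mathfrak r,\lambda)<1$, and letting $\lambda\downarrow0$ gives $m(\mathfrak r,0)\le1$.

Suppose that $m(\mathfrak r,0)<1$. By (4.3) and dominated convergence, $m(s,0)<1$ for some $s\in(\mathfrak r,\alpha)$. By (4.2) and Jensen's inequality, $g(s,0)\le\sum_n(c(*)\rho^n)^{s/\alpha}<\infty$. Then (5.6) and (5.1) give $\Lambda(s)\le0$, which contradicts the definition of $\mathfrak r$. Hence $\mathbb E_*\check A^{\mathfrak r}=m(\mathfrak r,0)=1$. $\square$

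**Proof of Theorem 4.2(iii).** Suppose that, for some $d>0$, $S_T\in d\mathbb Z$ holds $\mathbb P_*$-a.s. on $\{T<\infty\}$. On $\{Y_n=1\}$, $S_n$ is a sum over complete cycles, so it lies in $d\mathbb Z$ a.s. Therefore

$$\delta\,\mathbb P_*\{S_n\notin d\mathbb Z,\ X_n\in\mathcal C\}=\mathbb P_*\{S_n\notin d\mathbb Z,\ Y_n=1\}=0\qquad(n\ge1).$$

Let $b$ be a large integer, and choose $k\ge1$ with $\nu_bP^{k-1}(\mathcal C)>0$. Let $\mu_b\ne0$ be the law of $S_k$, restricted to $\{X_k\in\mathcal C\}$, when $X_1$ has law $\nu_b$. By (𝔐) at level $b$,

$$0=\mathbb P_*\{S_{n+k}\notin d\mathbb Z,\ X_{n+k}\in\mathcal C\}\ge\delta_b\int\mathbb P_*\{S_n+t\notin d\mathbb Z,\ X_n\in\mathcal L_b\}\,\mu_b(dt).$$

So on $\{X_n\in\mathcal L_b\}$, $S_n$ lies a.s. in one coset of $d\mathbb Z$. Letting $b\to\infty$, we see that the $\mathbb P_*$-law of each $S_n$ is carried by a countable set. Conditioning on $X_1$ shows that the same holds under $\mathbb P_x$ for $\nu$-a.a. $x$.

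Every state leads to $\mathcal C$, so $\nu$ is an irreducibility measure, and hence $\nu\ll\varphi$. A law carried by a countable set is not spread out, so this contradicts (H₀). $\square$

## 6. An extension: the forward recursion

**Proof of Theorem 2.3.** Choose $\gamma$ in (4.1) to exceed the supremum in (2.1) as well, so that $\pi U<\infty$.

We first show that (4.2) holds under $\mathbb P_\pi$. Let $\sigma=\inf\{n\ge0:X_n\in\mathcal C\}$. The Markov property at $\sigma$ and Jensen's inequality give

$$\pi V_\theta\le\Big(\sup_{\mathcal C}V_\theta\Big)\sum_{n\ge0}\mathbb E_\pi\big[e^{\mathfrak rS_n};\,\sigma\ge n\big]\le\Big(\sup_{\mathcal C}V_\theta\Big)\sum_{n\ge0}\big(e^{\gamma n-\beta a(n-1)}\,\pi U\big)^{\mathfrak r/\alpha_0}<\infty.$$

Thus (5.5) may be integrated against $\pi$, by Hölder's inequality.

Let $\mathsf P$ be the law of the stationary sequence $(X_n,Y_n,B_n)_{n\in\mathbb Z}$. Put $q=\mathsf P\{Y_0=1\}=\delta\pi(\mathcal C)>0$ and $\mathsf P^0=\mathsf P(\,\cdot\mid Y_0=1)$. Define

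$$\bar W=B_0+A_0B_{-1}+A_0A_{-1}B_{-2}+\cdots,\qquad\bar T=\min\{k\ge1:Y_{-k}=1\}.$$

The time $\bar T$ is a.s. finite by recurrence. Let $F$ be an event for the block of times $(-k,0]$, and let $F'$ be an event for the times up to $-k$. With the obvious shifts, regeneration at $-k$ gives

$$\mathsf P\{\bar T=k,\,F,\,F'\}=q\,\mathbb P_*\{T\ge k,\,F\}\,\mathsf P^0(F').$$

Hence the blocks between regenerations, taken backward from time $0$, are independent. Each block after the first has the law of a $\mathbb P_*$-cycle, and under $\mathsf P^0$ so does the first. Moreover,

$$\mathsf E\big[(A_0\cdots A_{1-n})^\alpha;\,\bar T>n\big]=\mathbb E_\pi\big[e^{\alpha S_n};\,T\ge n\big],$$

$$\mathsf E\big[(A_0\cdots A_{1-n})^\alpha;\,\bar T=n\big]=q\,\mathbb E_*\big[e^{\alpha S_n};\,T\ge n\big],$$

and both right sides decay geometrically. So the variables

$$\bar A=A_0\cdots A_{1-\bar T},\qquad\bar Q=\sum_{0\le n<\bar T}A_0\cdots A_{1-n}\,|B_{-n}|$$

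lie in $L^\alpha(\mathsf P)$, and hence in $L^\alpha(\mathsf P^0)$. The $\mathsf P^0$-law of $\bar A$ is the $\mathbb P_*$-law of $\check A$.

These are all the properties used in the proof of Theorem 2.2. That proof therefore applies with $(\mathsf P^0,\mathsf P,\bar A,\bar Q)$ in place of $(\mathbb P_*,\mathbb P_x,\check A,Q)$. It shows that $\bar W$ converges absolutely and that $u^{\mathfrak r}\,\mathsf P\{\bar W>u\}$ has a finite limit.

It remains to identify the limit law. For $\varphi$-a.a. $x$, we have $\|P^j(x,\cdot)-\pi\|\to0$ in total variation [Meyn and Tweedie (1993), Chapter 13]. For $n>j$, write

$$W_n^*=e^{S_n-S_j}W_j^*+\sum_{j<k\le n}A_n\cdots A_{k+1}B_k.$$

The first term tends to $0$ a.s. as $n\to\infty$, because $\sum_ne^{S_n}<\infty$ by Theorem 2.2 with $B_n\equiv1$. The law of the second term is within $\|P^j(x,\cdot)-\pi\|$ of the $\mathsf P$-law of the sum of the first $n-j$ terms of $\bar W$. Letting $n\to\infty$ and then $j\to\infty$ shows that $W_n^*$ converges in law to $\bar W$. $\square$
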